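\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\gt}{\mathfrak}
\newcommand{\q}{\mathfrak q}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Maximal reductive stabilisers of seaweeds]
{Maximal reductive stabilisers of seaweed Lie algebras: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among the reductive stabilisers for the coadjoint action of a seaweed
subalgebra of $\gt{gl}_n(\mathbb C)$ there is a largest one, up to
conjugation. By a theorem of Moreau and Yakimova, it is an explicitly embedded
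product of general linear groups, one for each maximal cycle of the meander
graph.

We give a short proof of this theorem that needs no reduction to smaller Lie
algebras. A parity argument collapses the meander to a forest. The triangle
inequality then shows that the equations for the stabiliser of a sum of block
traces are triangular.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $Q$ be a connected complex linear algebraic group with Lie algebra $\q$,
and assume that its centre $Z$ consists of semisimple elements. The stabilisers
of $\gamma\in\q^*$ for the coadjoint action are denoted by $Q_\gamma$ and
$$
\q_\gamma=\{X\in\q\mid \gamma([X,\q])=0\}.
$$
The form $\gamma$ has {\it reductive type} if $Q_\gamma/Z$ is reductive.

\begin{df}\label{d:mrs}
A {\it maximal reductive stabiliser} of $\q$ is a subgroup $Q_\gamma$ such that
$\gamma$ has reductive type and $\gamma(\q_\gamma)=0$.
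\end{df}

The terminology is that of \cite{MY}. It reflects a result of Duflo, Khalgui
and Torasso \cite[Th\'eor\`eme 3.6.2]{DKT}: such subgroups form at most one
conjugacy class, and the stabiliser of any form of reductive type is contained
in one of them. We shall need only the definition.

\subsection{Seaweed subalgebras}
Dergachev and Kirillov \cite{DK} introduced the seaweed subalgebras of
$\gt{gl}_n$ and computed their index from a graph, the meander. Duflo predicted
that this graph also determines the maximal reductive stabiliser. Moreau and
Yakimova proved this in \cite[Theorem 5.3]{MY}, which is Theorem~\ref{main}
below.

Their proof is an induction along Panyushev's reduction \cite{P1}. It uses
lemmas on removing an Abelian ideal, a check that both kinds of reduction step
preserve the nesting of cycles, and a further argument to follow the embedding
of the stabiliser through each step. Later, Bouhani \cite{Bou} showed that, in
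types A and C, the linear forms constructed by Tauvel and Yu meet the orbit of
the forms in Definition~\ref{d:mrs}. Coll and Dougherty \cite{CD} built regular
forms on a seaweed by means of a smaller graph, the {\it component meander},
which they define through a graph version of Panyushev's reduction.

\subsection{Description of the paper}
We write down one linear form and solve the linear equations for its
stabiliser. The argument has two parts. In Section~\ref{S:mea}, we cut
$\{1,\ldots,n\}$ into intervals and show that the meander induces a forest on
them. In Section~\ref{S:gl}, we let $\gamma$ be the sum of the traces of the
matrix blocks given by the edges of this forest. An off-diagonal block of an
element of $\q_\gamma$ that is extremal for a suitable weight stands alone in
one of the equations, and so vanishes. This proves the theorem on the group
level, embedding included. Neither the index formula nor the existence of a
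form of reductive type is assumed, and no result from the literature enters the
proof.

Several ingredients have antecedents. For a meander without cycles, $\gamma$ is
the form used in \cite{DK}. In general, our forest is the component meander of
\cite{CD}, where forms are assembled on the same matrix blocks; we claim no
novelty for the forest or for $\gamma$. Our weight adapts a device of
Fauquant-Millet and Lamprou (\cite[Lemma 5]{FL1}, \cite[Lemma 6.1]{FL2}; see
also Joseph \cite[\S 8]{Jo}). They pair roots within Heisenberg sets and prove
that a determinant is non-zero by rescaling root vectors according to the
absolute value of the height. The contribution of this note is to obtain the
forest directly and to apply the height argument to whole blocks, where it
yields the entire stabiliser.

Section~\ref{S:sp} derives the symplectic case, including
\cite[Theorem 5.6]{MY}, as a corollary. The separate results of \cite{MY} on
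parabolic subalgebras of orthogonal and exceptional Lie algebras are not
treated here.

\section{Meander graphs and their maximal cycles}\label{S:mea}

\subsection{}
All intervals are intervals of integers. Two compositions $\bar a,\bar b$ of
$n$ cut $[1,n]$ into consecutive intervals of sizes $a_1,a_2,\ldots$ and
$b_1,b_2,\ldots$, which we call {\it $\bar a$-parts} and {\it $\bar b$-parts}.
The seaweed $\q=\q(\bar a|\bar b)$ consists of the matrices that are block
upper triangular for $\bar a$ and block lower triangular for $\bar b$. It is
spanned by the matrix units $e_{xy}$ such that either $x\ge y$ lie in one
$\bar a$-part or $x\le y$ lie in one $\bar b$-part.

Thus $\q$ is an associative algebra, and $Q=\q\cap GL_n$ is its group of units.
This group is connected, being open in $\q$. It contains the diagonal torus, so
its centre consists of diagonal matrices.

Let $\sigma$ be the involution of $[1,n]$ that reverses each $\bar a$-part, and
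$\tau$ the one that reverses each $\bar b$-part. The {\it meander}
$\Gamma=\Gamma(\bar a|\bar b)$ has vertex set $[1,n]$, with one edge for each
transposition of $\sigma$ and one for each transposition of $\tau$. Its
components are the orbits of the group $D=\langle\sigma,\tau\rangle$. A
component is a {\it segment}, possibly a single vertex, if it contains a fixed
point of $\sigma$ or of $\tau$. Otherwise it is a {\it cycle} with an even
number of vertices, possibly two.

\begin{df}[cf.~{\cite[\S 5.1]{MY}}]
The {\it cells} of a cycle $C$ with vertices $x_1>\ldots>x_{2t}$ are the
intervals $[x_{2i},x_{2i-1}]$, $1\le i\le t$. Another component {\it lies
inside} $C$ if its largest vertex belongs to a cell of $C$. Set
$$
\dim C=2+2\,\#\{\text{cycles inside } C\}+\#\{\text{segments inside } C\}.
$$
A segment has dimension $1$, and its cells are its one-point subsets. A
component that lies inside no cycle is called a {\it maximal cycle}, even if it
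is a segment.
\end{df}

We shall see that every cell of a maximal cycle $C$ has $r=\dim C$ elements.
Let $G_C\cong GL_r$ be the subgroup of $GL_n$ obtained by placing one and the
same matrix of $GL_r$ in the diagonal blocks given by the cells of $C$, and the
identity elsewhere.

\begin{thm}[Moreau--Yakimova]\label{main}
The product $R=\prod_C G_C$ over all maximal cycles of $\Gamma(\bar a|\bar b)$
is a maximal reductive stabiliser of $\q(\bar a|\bar b)$.
\end{thm}

\subsection{}
The following lemma contains all that we need to know about meanders.

\begin{lm}\label{cells}
Let $C$ be a component of $\Gamma$.
\begin{itemize}
\item[({\sf i})] Each cell of $C$ lies in one $\bar a$-part and in one
$\bar b$-part. The group $D$ permutes the cells of $C$ transitively, and some
cell of $C$ is stable under $\sigma$ or $\tau$.
\item[({\sf ii})] Each cell of $C$ has $\dim C$ elements.
\item[({\sf iii})] The cells of the maximal cycles form a partition of $[1,n]$.
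\end{itemize}
\end{lm}

\begin{proof}
Parts ({\sf i}) and ({\sf ii}) are clear for a segment. In proving them, let
$C$ be a cycle with vertices $x_1>\ldots>x_{2t}$.

({\sf i}) For every $\bar a$-part $A$, the involution $\sigma$ reverses
$C\cap A$ without fixed points, so $|C\cap A|$ is even. Hence each pair
$\{x_{2i},x_{2i-1}\}$ lies in one $\bar a$-part, and $\sigma$ permutes these
pairs. Therefore $\sigma$ maps each cell onto a cell, reversing the order. The
same holds for $\tau$. The action of $D$ on the cells is transitive because $C$
is an orbit.

Write $x_2=g(x_1)$, where $g$ is an alternating word in $\sigma$ and $\tau$.
Then $g$ reverses the cell $[x_2,x_1]$, so the word has odd length. Thus
$g=h\rho h^{-1}$ with $h\in D$, where $\rho\in\{\sigma,\tau\}$ is the middle
letter. The cell $h^{-1}([x_2,x_1])$ is stable under $\rho$.

({\sf ii}) The union $\widehat C$ of the cells of $C$ is $D$-stable, so it
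consists of $C$ and the components inside $C$. Let $I$ be a cell of $C$. An
element of $D$ preserving $I$ is monotone on $I$, hence acts as the identity or
as the reflection of $I$. The reflection does occur, for a conjugate of $g$. By
transitivity, each component contained in $\widehat C$ therefore meets $I$ in
exactly one orbit of the reflection, that is, in a symmetric pair or in the
midpoint.

A fixed point of $\sigma$ or $\tau$ in $\widehat C$ is the midpoint of its
cell, so the pairs belong to cycles. If $|I|$ is odd, the midpoint belongs to a
segment, by the last assertion of ({\sf i}). Counting the points of $I$ gives
$|I|=\dim C$.

({\sf iii}) By the proof of ({\sf ii}), the cells of a component inside a cycle
$C$ are proper subsets of cells of $C$. So the largest cell containing a given
vertex belongs to a maximal cycle. If cells of two different components meet,
then one of these intervals contains an endpoint of the other. Say that a cell
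of $C$ contains a vertex of $C'$. Then $C$ is a cycle and
$C'\subset\widehat C$, so $C'$ is not maximal.
\end{proof}

Let $I_1,\ldots,I_N$ be the cells of the maximal cycles, from left to right. We
identify the cell $I_i$ with its number $i$. Then $\sigma$ and $\tau$ act on
$[1,N]$ by reversing the order of the cells in each $\bar a$-part and in each
$\bar b$-part, respectively. Define an oriented graph $\overline\Gamma$ on
$[1,N]$ by
$$
i\to j\quad\text{if}\quad j=\sigma(i)<i\quad\text{or}\quad j=\tau(i)>i .
$$
Every vertex has valency at most $2$. By Lemma~\ref{cells}({\sf i}), the
components of $\overline\Gamma$ correspond to the maximal cycles of $\Gamma$,
and each of them has a vertex of valency at most $1$. Hence, orientation aside,
{\it $\overline\Gamma$ is a disjoint union of paths}.

\begin{ex}\label{ex}
For $\q(9,3,4|4,1,11)$, considered in \cite[Example 5.5]{MY}, the maximal
cycles are $\{1,4,6,9,13,16\}$, $\{5\}$ and $\{10,12\}$. The cells
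$I_1,\ldots,I_5$ are
$$
[1,4],\quad \{5\},\quad [6,9],\quad [10,12],\quad [13,16],
$$
and the arrows are $3\to1$ and $3\to5$. The group $R$ consists of the matrices
$\operatorname{diag}(g,c,g,h,g)$ with $g\in GL_4$, $c\in GL_1$ and $h\in GL_3$.
\end{ex}

\section{The $\gt{gl}_n$ case}\label{S:gl}

For $X\in\gt{gl}_n$, let $X_{ij}$ be the block with rows $I_i$ and columns
$I_j$. Call $(i,j)$ {\it admissible} if either $i\ge j$ and the two cells lie
in one $\bar a$-part, or $i\le j$ and they lie in one $\bar b$-part. By
Lemma~\ref{cells}, $\q$ consists of all $X$ whose non-admissible blocks vanish,
and $R$ is the group of units of
$$
\gt r=\{X\mid X_{ij}=0 \text{ for } i\ne j,\ \text{ and }\
X_{ii}=X_{jj} \text{ for } i\to j\}.
$$
Cells joined by an arrow have the same size, so we can define $\gamma\in\q^*$
by
\begin{equation}\label{gamma}
\gamma(X)=\sum_{i\to j}\tr X_{ij}.
\end{equation}
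In Example~\ref{ex}, this is $\tr X_{31}+\tr X_{35}$.

\begin{prop}\label{stab}
We have $\q_\gamma=\gt r$.
\end{prop}

\begin{proof}
If $Y_{kl}$ is the only non-zero block of $Y\in\q$, then
$$
\gamma([X,Y])=\sum_{i:\,i\to l}\tr(X_{ik}Y_{kl})
-\sum_{j:\,k\to j}\tr(Y_{kl}X_{lj}).
$$
Hence $X\in\q$ lies in $\q_\gamma$ if and only if, for all admissible $(k,l)$,
\begin{equation}\tag{$E_{kl}$}
\sum_{i:\,i\to l}X_{ik}=\sum_{j:\,k\to j}X_{lj}.
\end{equation}
Diagonal blocks of $X$ occur in $(E_{kl})$ only when $k\to l$. In that case,
for block diagonal $X$, the equation reads $X_{kk}=X_{ll}$. So $\gt r$ is the
set of block diagonal solutions, and it remains to show that every
$X\in\q_\gamma$ is block diagonal.

\medskip\noindent
Step 1: {\it $X_{ij}=0$ whenever $i\to j$.}
Otherwise the arrows $i\to j$ with $X_{ij}\ne0$ form a non-empty forest. If $k$
is a leaf of this forest, then $(E_{kk})$ has exactly one non-zero term, which
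is impossible.

\medskip\noindent
Step 2: {\it A weight on the blocks.}
Since $\overline\Gamma$ is a forest, there is a function
$\varphi\colon[1,N]\to\mathbb Z$ with $\varphi(i)-\varphi(j)=|i-j|$ for every
arrow $i\to j$. For all $i,j$, give the block $X_{ij}$ the weight
$$
w(i,j)=|i-j|-\varphi(i)+\varphi(j).
$$
For an arrow $i\to j$ and any $m$, we have
\begin{equation}\label{triangle}
w(i,m)+w(m,j)=|i-m|+|m-j|-|i-j|\ge0,
\end{equation}
with equality exactly when $m$ lies between $i$ and $j$, endpoints included.
Apply this to $i\to l$ with $m=k$, and to $k\to j$ with $m=l$. It shows that
every term of $(E_{kl})$ has weight at least $-w(k,l)$.

Suppose that $k<l$. Equality then means $i\le k<l$ for a term $X_{ik}$, and
$k<l\le j$ for a term $X_{lj}$. In both cases the arrow points to the right, so
it comes from $\tau$. Thus the terms of weight exactly $-w(k,l)$ are
\begin{equation}\label{lowest}
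X_{\tau(l),k}\ \text{ if } \tau(l)\le k,
\qquad\text{and}\qquad
X_{l,\tau(k)}\ \text{ if } l\le\tau(k).
\end{equation}

\medskip\noindent
Step 3: {\it The extremal block.}
Suppose that $X$ has non-zero off-diagonal blocks, and let $X_{pq}$ be one of
largest weight. Assume first that $p<q$. Then the cells $p,q$ lie in one
$\bar b$-part, and $q\ne\tau(p)$ by Step~1.
\begin{itemize}
\item If $q<\tau(p)$, take $(k,l)=(q,\tau(p))$. Then $\tau(l)=p<k$ and
$\tau(k)<l$.
\item If $q>\tau(p)$, take $(k,l)=(\tau(q),p)$. Then $\tau(l)>k$ and
$\tau(k)=q>l$.
\end{itemize}
In both cases $(k,l)$ is admissible, $k<l$, and $l\ne\tau(k)$. In particular,
no diagonal block occurs in $(E_{kl})$. By \eqref{lowest}, this equation has
exactly one term of weight $-w(k,l)$, namely $X_{pq}$. The other terms have
larger weight, so they vanish by the choice of $X_{pq}$. Hence $X_{pq}=0$, a
contradiction.

If $p>q$, the same argument applies, including \eqref{lowest}, with $\sigma$ in
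place of $\tau$ and all inequalities between cell numbers reversed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An element $g\in Q$ fixes $\gamma$ if and only if $\gamma(gXg^{-1})=\gamma(X)$
for all $X\in\q$. As $g$ is a unit of the associative algebra $\q$, we may
substitute $X=Yg$. The condition becomes $\gamma([g,Y])=0$ for all $Y\in\q$. By
Proposition~\ref{stab},
$$
Q_\gamma=Q\cap\q_\gamma=Q\cap\gt r=R.
$$
This group is reductive, so $\gamma$ has reductive type. Finally,
$\gamma(\gt r)=0$, because \eqref{gamma} involves no diagonal block.
\end{proof}

\section{The $\gt{sp}_n$ case}\label{S:sp}

Let $n$ be even. Set $x'=n+1-x$, and let $s(x)=1$ for $x\le n/2$ and $s(x)=-1$
otherwise. We take $Sp_n$ to be the group of the form with
$\omega(e_x,e_y)=s(x)\delta_{x',y}$. Then $\gt{sp}_n$ is the fixed algebra of
the involution $\theta(e_{xy})=-s(x)s(y)e_{y'x'}$.

Suppose that $\bar a$ and $\bar b$ are palindromic. Then $\q$ is
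$\theta$-stable, and $\q\cap\gt{sp}_n$ is a seaweed in $\gt{sp}_n$. Up to
conjugation, every seaweed in $\gt{sp}_n$ has this form \cite[Section 2]{PY}.
The group $Q\cap Sp_n$ is connected, being an intersection of two parabolic
subgroups of $Sp_n$. The {\it mirror} $x\mapsto x'$ commutes with $\sigma$ and
$\tau$. It permutes the maximal cycles and sends the cell $i$ to the cell
$i^*=N+1-i$.

A description of the following kind was announced in \cite[Remark 2.5]{PY}; see
also \cite{Bou}.

\begin{cl}
The group $R\cap Sp_n$ is a maximal reductive stabiliser of $\q\cap\gt{sp}_n$.
It is the product of the following factors, where $r$ is the dimension of the
cycles concerned:
\begin{itemize}
\item[({\sf i})] $GL_r$ for each pair of maximal cycles exchanged by the mirror;
\item[({\sf ii})] $Sp_r$ for the maximal cycle having a mirror-stable cell, if
there is one;
\item[({\sf iii})] $O_r$ for every other mirror-stable maximal cycle.
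\end{itemize}
\end{cl}

\begin{proof}
A mirror-stable cell is the middle cell of its $\bar a$-part and of its
$\bar b$-part, so it is an isolated vertex of $\overline\Gamma$. Every other
cell lies in one half of $[1,n]$. If $i\to j$, then $j^*\to i^*$ and
$\tr\theta(X)_{ij}=\pm\tr X_{j^*i^*}$. The sign is $-$ if the cells $i,j$ lie
in the same half. Otherwise $j=i^*$ and the sign is $+$.

In \eqref{gamma}, change the sign of the terms with both cells in the right
half. The resulting form $\tilde\gamma$ is $\theta$-invariant. Since
$\overline\Gamma$ is a forest, $\tilde\gamma$ is conjugate to $\gamma$ by a
block diagonal matrix with scalar blocks $\pm1$. This matrix centralises $R$,
so $Q_{\tilde\gamma}=R$.

A $\theta$-invariant form is determined by its restriction to
$\q\cap\gt{sp}_n$, and the action of $Q\cap Sp_n$ commutes with $\theta$. Hence
the restriction of $\tilde\gamma$ has stabiliser $R\cap Sp_n$, and it vanishes
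on the Lie algebra of this group.

A matrix $\operatorname{diag}(g_1,\ldots,g_N)\in R$ is symplectic if and only
if each pair $(g_i,g_{i^*})$ preserves the pairing that $\omega$ induces
between $\mathbb C^{I_i}$ and $\mathbb C^{I_{i^*}}$. For $i=i^*$, this pairing
is a symplectic form. For $i<i^*$, its matrix is the antidiagonal unit matrix,
which is symmetric. Then $g_i$ determines $g_{i^*}$, and if both cells belong
to one cycle, the condition is that $g_i=g_{i^*}$ be orthogonal. This gives the
listed factors. In particular, $R\cap Sp_n$ is reductive.
\end{proof}

\begin{ex}
A parabolic subalgebra of $\gt{sp}_n$ corresponds to $\bar b=(n)$ and
$\bar a=(a_1,\ldots,a_t,2d,a_t,\ldots,a_1)$, with $2d$ omitted if $d=0$. The
cells of the maximal cycles are the $\bar a$-parts. The maximal reductive
stabiliser is therefore $O_{a_1}\times\cdots\times O_{a_t}\times Sp_{2d}$.
Passing to Lie algebras gives \cite[Theorem 5.6]{MY}.
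\end{ex}

\section{Conclusion}

The computation in Section~\ref{S:gl} uses no property of $\mathbb C$. The
equalities $\q_\gamma=\gt r$ and $Q_\gamma=R$ thus hold over every field, in
particular over $\mathbb R$ and in every positive characteristic.

Over $\mathbb C$, the index of $\q$ equals the rank of a maximal reductive
stabiliser \cite[Remark 2.12]{MY}. The rank of $R$ is the sum of the dimensions
of the maximal cycles. By Lemma~\ref{cells}, this is twice the number of cycles
of $\Gamma$ plus the number of segments. So the index formula of \cite{DK} is a
consequence of the argument.

\end{document}
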